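\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Note}[Proposition]{Note}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Re{\mathrm{Re\,}}
\def\Im{\mathrm{Im\,}}
\def\id{\mathrm{id}}
\title[Borel summable constants of motion]{Borel summable constants of motion of nonlinear ODEs: equations of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study analytic systems $y'=Q(y,1/x)$ of any order for large $x$, near a closed complex orbit along which the limit system is integrable. Suppose the averaged flow is Lyapunov stable at this orbit. We show that a Borel summable change of variables then reduces the system exactly to an averaged one with finitely many terms, on two sectors covering a neighborhood of infinity. Stability is the precise condition: every averaged flow that violates it comes from a system with no summable reduction. For first order equations the integrability and stability conditions are void. The asymptotic constants of motion of Costin, Huang and Fauvet are therefore Borel summable, and we find the optimal growth rate of their coefficients. As examples we treat the Abel equation, and the first Painlev\'e equation and its perturbations in the elliptic regime.
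\end{abstract}
\maketitle

\section{Introduction}

Near an irregular singularity of a generic nonlinear ODE, the solutions that tend to an equilibrium are Borel sums of transseries \cite{Duke}. Formal expansions thus describe them exactly. Much less is known about solutions that stay away from the equilibria.

For first order equations
\begin{equation}\label{ode}
y'=Q(y,1/x)=\sum_{k\ge0}P_k(y)x^{-k},
\end{equation}
such solutions were described by Costin, Huang and Fauvet \cite{CHF}. They assume that $P_0$ is a polynomial with simple roots, and let $y$ travel repeatedly along a loop $\mathcal C$ of period $\omega=\int_{\mathcal C}dy/P_0\neq0$. Their main theorems provide a formal constant of motion with bounded $F_1,F_2,\dots$,
\begin{equation}\label{chf}
\tilde C=-x+a\log x+F_0(y)+\sum_{k\ge1}F_k(y)x^{-k},
\end{equation}
and an actual one asymptotic to $\tilde C$ along curves that satisfy a growth condition. An extension to higher order is announced there without proof. For the Painlev\'e equation P$_1$, the first orders of two conserved quantities were later established by Costin, Costin and Huang \cite{CCH}, by iterating a return map $O(|x|)$ times.

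We prove a theorem that is stronger in the first order case and holds in every order. The expansions are {\em Borel summable}. Their sums give constants of motion on two sectors of opening close to $2\pi$, with estimates uniform in the number of loops and with no condition on curves (Theorem \ref{sum}, Corollary \ref{const}). In higher order we assume that the limit system has a full set of first integrals near the loop. These drift on the time scale $\log x$, and the only further assumption is that the drift is Lyapunov stable. No weaker condition on the drift suffices (Theorem \ref{conv}).

In first order the $F_k$ grow at most like $k!\,(|\omega|/2\pi+o(1))^k$, and the Abel equation of \cite{CHF} attains this rate (Proposition \ref{abel}). In first order we also remove the condition $\omega\ne0$ (Proposition \ref{first}). For P$_1$ and a class of its perturbations, we obtain two summable constants of motion at infinitely many nondegenerate elliptic levels (Proposition \ref{p1}).

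\subsection{Asymptotics versus summability}

The formal part of the construction is classical averaging \cite{Arnold}. For systems with one fast phase and an external small parameter, averaging is exponentially accurate and of Gevrey type, by Neishtadt \cite{Nei} and Ramis and Sch\"afke \cite{RS}. Costin, Dupaigne and Kruskal \cite{CDK} proved Borel summability of adiabatic invariants for a class of linear second order equations, and indicated extensions.

Near an {\em equilibrium} of the limit system, summable normalizations go back to Martinet and Ramis \cite{MR}. In higher dimension see Stolovitch \cite{Sto}, De Maesschalck and Kristiansen \cite{DK}, and Bittmann \cite{Bit}, whose theorem applies at the equilibria of the Painlev\'e equations. Our loops need not shrink to an equilibrium.

Along a loop, the return map is tangent to the identity. In first order it is a parabolic germ in one variable, and summability can be deduced from the theory of \'Ecalle and Voronin \cite{Ec,Vor}; see \S\ref{sfirst}. In several variables, L\'opez-Hernanz and Rosas \cite{LR} and Morvan \cite{Mor} construct petals and Fatou coordinates under nondegeneracy assumptions. As far as we know, summability has not been proved in that setting. Chatal and Stolovitch \cite{CS} obtain sectorial normalizations with Gevrey expansions for one-resonant maps under a strict attraction condition. A map tangent to the identity in dimension two or more is not one-resonant.

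We borrow the use of the angle as independent variable from \cite{CHF}, and the return map from \cite{CCH}. We also follow the standard scheme of \cite{Vor,MR,Bit,CS}: two sectorial conjugacies are constructed and shown to differ by exponentially small terms. The new point is that both steps can be carried out without a normal form for the drift. This is why neutral directions, resonances and Jordan blocks are allowed, and why the resulting condition is sharp.

\subsection{Normalization and definitions}\label{sdef}

We write $z=1/x$, $\nabla$ for Jacobian matrices, and $B_r$ for the ball $|s|<r$. In \eqref{ode}, $y$ now ranges over an open set $Y\subset\CC^{m+1}$, $m\geq 0$. The map $Q$ is analytic near $Y\times\{0\}$, and $P_0$ has no zeros in $Y$. The derivative along the field is $D_x=\partial_x+Q\cdot\partial_y$.

We assume there is an analytic submersion $s:Y\to\CC^m$ with $P_0\cdot\partial_y s=0$. This is no restriction if $m=0$. It holds for $m=1$ if $P_0$ is Hamiltonian. Let $\mathcal C:\RR\to s^{-1}(0)$ be smooth and $1$-periodic; self-intersections are allowed.

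Solve $P_0\cdot\partial_yF_0=1$ with $F_0=0$ on a transversal through $\mathcal C(0)$, and continue $F_0$ along $\mathcal C$. After one turn, $F_0$ has increased by a first integral $T(s)$. Except in \S\ref{sfirst}, we assume that
\[
\omega:=T(0)\ne0 .
\]
Put $\varphi=F_0/T(s)$ and $\gamma(t)=\varphi(\mathcal C(t))$. Then $\gamma(0)=0$, $\gamma(t+1)=\gamma(t)+1$, and $(\varphi,s)$ are coordinates near each point $\mathcal C(t)$.

\begin{Definition}
$\bullet$ The {\bf tube} of small radius $r$ is
\[
\mathcal T_r=\{(t,\varphi,s):t\in\RR,\ |\varphi-\gamma(t)|<r,\ |s|<r\}.
\]
A function on $\mathcal T_r$ is {\bf analytic} if it is analytic in $(\varphi,s)$ and locally independent of $t$. Thus $t$ only records the branch.

$\bullet$ An analytic $F$ is {\bf periodic} if it is invariant under $(t,\varphi)\mapsto(t+1,\varphi+1)$. Its {\bf mean} is $\langle F\rangle(s)=\int_0^1F(t,\gamma(t),s)\gamma'(t)\,dt$.
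\end{Definition}

A periodic function is bounded on every thinner tube, regardless of the number of turns. In the tube, \eqref{ode} becomes
\begin{equation}\label{aa}
\varphi'=\nu_0(s)+z\sum_{k\ge0}f_kz^k,\qquad s'=z\sum_{k\ge0}g_kz^k,
\end{equation}
with $\nu_0=1/T$ and $f_k,g_k$ periodic.

\begin{Definition}
$\bullet$ The {\bf drift} is the vector field $V=\langle g_0\rangle$ near $0\in\CC^m$. Its flow is denoted by $\psi_\tau$. The drift is {\bf stable} if $V(0)=0$ and for every $\epsilon>0$ there is $\delta>0$ such that $\psi_\tau(B_\delta)\subset B_\epsilon$ for all real $\tau\ge0$. For $m=0$ this holds trivially.

$\bullet$ A {\bf formal reduction} is a series
\[
\tilde H=(\tilde\theta,\tilde\sigma)=\sum_{k\ge0}H_kz^k,\qquad H_0=(\varphi,s),\quad H_k=(\theta_k,\sigma_k),
\]
with $H_1,H_2,\dots$ periodic on a common tube, such that
\begin{equation}\label{fred}
D_x\tilde\theta=\nu(\tilde\sigma,z),\qquad D_x\tilde\sigma=zW(\tilde\sigma,z).
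\end{equation}
Here $\nu=\sum\nu_kz^k$ and $W=\sum V_kz^k$ are formal series whose coefficients are analytic at $0\in\CC^m$.

$\bullet$ $\tilde H$ is {\bf Borel summable} in a given direction if $\sum_{k\ge1}H_kp^{k-1}/(k-1)!$ converges for small $p$ and continues analytically, with at most exponential growth, to a sector around that direction. All of this is required uniformly on some tube.
\end{Definition}

\subsection{Finding the terms of $\tilde H$}\label{sterms}

For periodic $F$, the equation $\partial_\varphi u=F$ has a periodic solution if and only if $\langle F\rangle=0$. In that case $u-\langle u\rangle$ is unique and is given by a quadrature.

The coefficient of $z$ in the second equation of \eqref{fred} is $\nu_0\partial_\varphi\sigma_1+g_0=V_0$. This gives $V_0=V$ and determines $\sigma_1-\langle\sigma_1\rangle$. For $k\ge1$ the coefficient of $z^{k+1}$ is
\[
\nu_0\partial_\varphi\sigma_{k+1}+(f_0\partial_\varphi+g_0\cdot\partial_s-k-\nabla V)\sigma_k-V_k=R_k,
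\]
where $R_k$ is periodic and involves only the $\sigma_j,V_j$ with $j<k$. The function $\sigma_k-\langle\sigma_k\rangle$ is known from the preceding equation. So the condition for solvability in $\sigma_{k+1}$ is
\begin{equation}\label{hs}
(V\cdot\partial_s-k-\nabla V)\langle\sigma_k\rangle-V_k=b_k(s),
\end{equation}
with $b_k$ known.

Once $\tilde\sigma$ is found, we treat the first equation of \eqref{fred} in the same way, with $\nu=\nu_0+\nu_1z$. The solvability conditions are $\nu_1=\langle f_0\rangle-\nabla\nu_0\langle\sigma_1\rangle$ and
\begin{equation}\label{ht}
(V\cdot\partial_s-k)\langle\theta_k\rangle=c_k(s),\qquad k\ge1,
\end{equation}
where $c_k$ is determined by $\tilde\sigma$ and $\theta_1,\dots,\theta_{k-1}$.

\section{Main results}

\subsection{Existence of a formal reduction}
For a stable drift, let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $\nabla V(0)$. Put $N=\lfloor\max_j|\Re\lambda_j|\rfloor$, with $N=0$ if $m=0$.

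\begin{Theorem}\label{formal}
Assume the drift is stable. There is exactly one formal reduction with
\[
\nu=\nu_0+\nu_1z,\qquad W=V+V_1z+\dots+V_Nz^N,\qquad \langle\sigma_1\rangle=\dots=\langle\sigma_N\rangle=0 .
\]
Its terms are obtained by quadratures along the loop and along the flow of $V$.
\end{Theorem}

\subsection{Summability and actual constants of motion}
Let
\[
S^\pm(\epsilon,R)=\{x:|x|>R,\ |\arg(\pm x/\omega)|<\pi-\epsilon\}.
\]

\begin{Theorem}\label{sum}
Assume the drift is stable, and let $\tilde H,\nu,W$ be as in Theorem \ref{formal}. For every $\epsilon\in(0,\pi/2)$ there are $r,R,A,C>0$ and analytic maps $H^\pm=(\theta^\pm,\sigma^\pm)$ on $\mathcal T_r\times S^\pm(\epsilon,R)$, with $H^\pm-H_0$ periodic, such that the following hold.

(i) Along every solution of \eqref{ode} in this domain, $H^\pm$ satisfies exactly
\begin{equation}\label{red}
\theta'=\nu_0(\sigma)+\frac{\nu_1(\sigma)}x,\qquad x\sigma'=V(\sigma)+\sum_{k=1}^N\frac{V_k(\sigma)}{x^k}.
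\end{equation}

(ii) On the whole domain, and for all $l\ge1$,
\begin{equation}\label{gev}
\Big|H^\pm-\sum_{k<l}H_kx^{-k}\Big|\le CA^l\,l!\,|x|^{-l}.
\end{equation}
Hence $H^\pm$ is the Borel sum of $\tilde H$ in the directions $|\arg(\pm\omega p)|<\pi/2-\epsilon$. In particular, $\tilde H$ is Borel summable in every direction other than those of $\pm i/\omega$.

(iii) On $\mathcal T_r$, for all $k\ge1$,
\[
|H_k|\le C\,k!\left(\frac{(1+\epsilon)|\omega|}{2\pi}\right)^k .
\]
\end{Theorem}

The irregular singularity has thus been replaced by a quadrature and a system of order $m$ with a singularity of the first kind. After decreasing $r$ and increasing $R$, the map $(\varphi,s)\mapsto H^\pm$ is injective for fixed $t$ and $x$, since it is $O(1/x)$-close to the identity. Accordingly, we call a set of constants of motion {\em complete} if, for given $x$, their values determine $H^\pm$.

\begin{Corollary}\label{const}
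(i) If $V\equiv0$, then
\[
\sigma^\pm\qquad\text{and}\qquad C^\pm=\theta^\pm-x\nu_0(\sigma^\pm)-\nu_1(\sigma^\pm)\log x
\]
form a complete set of constants of motion. This covers all first order equations. It also covers all systems with one degree of freedom and an analytic Hamiltonian $\mathcal H(y,1/x)$.

(ii) Suppose $V(0)=0$ and $\Re\lambda_j<0$ for all $j$. For small $r$ and large $R$ there is a finite complete set of constants of motion, of the forms
\[
\theta^\pm-x\sum_jA_j(\sigma^\pm,1/x)\log^jx\qquad\text{and}\qquad x^{-\mu}\sum_jA_j(\sigma^\pm,1/x)\log^jx .
\]
Here $\mu\in\{-1,\lambda_1,\dots,\lambda_m\}$, the sums are finite, and the $A_j$, which depend on the constant, are analytic at the origin. Each $A_j(\sigma^\pm,1/x)$ is the Borel sum of its expansion in $1/x$.
\end{Corollary}

\begin{Note}
For $m=0$ the expansion of $\omega C^\pm$ is \eqref{chf}, with $F_k=\omega\theta_k$ and $a=-\omega\nu_1$. Indeed, a bounded function with periodic derivative is periodic. By induction the $F_k$, $k\ge1$, of \cite{CHF} are periodic, and uniqueness in Theorem \ref{formal} applies.
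\end{Note}

\subsection{Necessity of stability}

\begin{Theorem}\label{conv}
Let $m\ge1$, and let $V$ be any germ of analytic vector field at $0\in\CC^m$ that is not stable. There is a system as in \S\ref{sdef}, with drift $V$, for which no formal reduction is Borel summable in any direction.
\end{Theorem}

Thus {\em all systems with drift $V$ have a Borel summable reduction if and only if $V$ is stable}. An individual system with unstable drift may still have one, for instance if it is already of the form \eqref{red}.

\section{Proofs and further results}

Suppose the drift is stable. The maps $\psi_\tau$, $\tau\ge0$, are then uniformly bounded near $0$. By Cauchy's estimates they are uniformly Lipschitz on a smaller ball. On that ball the function
\begin{equation}\label{rho}
\rho(s)=\sup_{\tau\ge0}|\psi_\tau(s)|
\end{equation}
is Lipschitz, satisfies $|s|\le\rho(s)\le\mathrm{const}\,|s|$, and does not increase along the flow.

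\subsection{Proof of Theorem \ref{formal}}
Let $U=\{\rho<r_1\}$, with $r_1$ small. This is a neighborhood of $0$, exhausted by the compact, forward invariant sets $\{\rho\le r'\}$, $r'<r_1$. Fix $\kappa$ with $\max|\Re\lambda_j|<\kappa<N+1$. The matrix $Z_\tau=(\nabla\psi_\tau(s))^{-1}$ solves $\dot Z=-Z\,\nabla V(\psi_\tau s)$, and $\nabla V(\psi_\tau s)$ is uniformly close to $\nabla V(0)$. For $r_1$ small, Gronwall's inequality gives $\|Z_\tau\|\le Ce^{\kappa\tau}$ on $U$.

For $k\le N$, the normalization $\langle\sigma_k\rangle=0$ and \eqref{hs} force $V_k=-b_k$. For $k>N$ we have $V_k=0$, and we use the identity
\[
\frac d{d\tau}\big[e^{-k\tau}Z_\tau\,u(\psi_\tau s)\big]=e^{-k\tau}Z_\tau\big[(V\cdot\partial_s-k-\nabla V)u\big](\psi_\tau s).
\]
Together with its scalar analogue, it shows that \eqref{hs} and \eqref{ht} have the unique solutions analytic at $0$
\[
\langle\sigma_k\rangle=-\int_0^\infty e^{-k\tau}Z_\tau\, b_k(\psi_\tau s)\,d\tau\quad(k>N),\qquad
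\langle\theta_k\rangle=-\int_0^\infty e^{-k\tau}c_k(\psi_\tau s)\,d\tau\quad(k\ge1).
\]
If $b_k,c_k$ are analytic in $U$, these integrals converge locally uniformly in $U$. By induction, all the coefficients in \S\ref{sterms} are analytic for $|\varphi-\gamma(t)|<r_1$ and $s\in U$, hence on a common tube. \qed

\subsection{Proof of Theorem \ref{sum}}
Replacing $x$ by $x/\omega$ changes neither $\varphi$ nor $V$. So we assume $\omega=\nu_0(0)=1$. Fix $r_0\le1$ such that \eqref{aa}, $\nu$, $W$ and all $H_k$ are analytic on $\mathcal T_{5r_0}$, and $|\nu_0-1|<1/2$ there.

With $\theta$ as the independent variable, \eqref{red} is autonomous. In the coordinates $q=(\log x,\sigma)\in(\CC/2\pi i\ZZ)\times\CC^m$ it is the vector field
\[
X(q)=\frac{(1,W(\sigma,1/x))}{x\,\nu(\sigma,1/x)} .
\]
We label points by $(x,\sigma)$, but always take distances, differences and Jacobians in the coordinates $q$. Let $\Phi_\zeta$ be the flow of $X$ along the segment $[0,\zeta]\subset\CC$. Since $X=O(1/x)$, this is an ordinary local flow for $\zeta$ in any fixed disk, once $|x|$ is large. By Cauchy's estimates there is $L_0$ such that, for $|\sigma|\le r_0$ and large $|x|$,
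\begin{equation}\label{L0}
\|\nabla X\|\le L_0/|x|,\qquad\|\nabla\Phi_{\pm1}-I\|\le L_0/|x| .
\end{equation}
Stability enters through the following control of the flow for long complex times.

\begin{Lemma}\label{flow}
Let $0<c<1$ and $0<\eta\le\frac12\min(c,r_0)$. There are $\delta,R>0$ with the following property. Suppose $|x|>R$, $|\sigma|<\delta$ and
\begin{equation}\label{cone}
|x+t\zeta|\ge c(|x|+t|\zeta|),\qquad0\le t\le1 .
\end{equation}
Then $(x_t,\sigma_t)=\Phi_{t\zeta}(x,\sigma)$ exists for $0\le t\le1$, and
\[
|\sigma_t|\le\eta,\qquad|x_t-x-t\zeta|\le\eta t|\zeta|,\qquad|x_t|\ge\tfrac c2(|x|+t|\zeta|).
\]
\end{Lemma}

\begin{proof}
We first solve the second equation of \eqref{red}, starting from $(x,\sigma)$. Write the solution at the point $xe^\tau$ as $\sigma(\tau)$, so that
\[
d\sigma/d\tau=V(\sigma)+O(|xe^\tau|^{-1}).
\]
By the properties of \eqref{rho}, for real $\tau\ge0$ the upper right derivative of $\rho(\sigma(\tau))$ is at most $Ce^{-\tau}/|x|$. Hence the solution exists for all $\tau\ge0$, and $|\sigma(\tau)|\le C(\delta+1/R)$.

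The half-strip $\Re\tau>\log(c/4)$, $|\Im\tau|<2\pi$ is covered by disks of a fixed radius centered on $[0,\infty)$. Since $|V(\sigma)|\le C|\sigma|$, Gronwall's inequality along radii extends the solution to each disk, with a bound $C_c(\delta+1/R)$. These extensions agree on overlaps, because they agree on $[0,\infty)$. For small $\delta$ and $1/R$ we thus have $|\sigma|\le\eta$ and $|1/\nu-1|\le\eta$ along this solution, on the whole half-strip.

Now $x_t$ solves $\dot x_t=\zeta/\nu$, with $\nu$ evaluated along this solution. As long as $\log(x_t/x)$ is in the half-strip, \eqref{cone} gives
\[
|x_t-x-t\zeta|\le\eta t|\zeta|\le\tfrac12|x+t\zeta|.
\]
Hence $|x_t|\ge\frac c2(|x|+t|\zeta|)$ and $|\arg(x_t/x)|\le\pi+\pi/6$. So $\log(x_t/x)$ never reaches the boundary of the half-strip.
\end{proof}

Let $\epsilon<1/10$. It is enough to prove the theorem with $7\epsilon$ in place of $\epsilon$. Put
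\[
c=\epsilon/4,\qquad L=4L_0/c,
\]
and fix an integer $n\ge\max(8L,N+2)$. In the situation of Lemma \ref{flow}, \eqref{L0} gives
\begin{equation}\label{L}
\|\nabla X\|,\ \|\nabla\Phi_{\pm1}-I\|\le\frac L{|x|+t|\zeta|}\quad\text{within distance $r_0/2$ of }\Phi_{t\zeta}(x,\sigma).
\end{equation}
We use the domains $\mathcal D_j^\pm=S^\pm(j\epsilon,R_j)\times B_{\delta_j}$, $j=1,\dots,5$. Each $\delta_j$ is taken small enough, and each $R_j$ large enough, in terms of all earlier choices. Constants from now on may depend on $\epsilon$ and $n$.

\subsubsection{The return map}
For large $|x|$, the truncation $(\hat\theta,\hat\sigma)=\sum_{k\le n}H_kx^{-k}$ is a change of variables close to the identity. By \eqref{fred}, it transforms \eqref{aa} into \eqref{red} plus a periodic error $O(|x|^{-n-1})$ on $\mathcal T_{3r_0}$. With $q=(\log x,\hat\sigma)$ we get
\begin{equation}\label{true}
dq/d\hat\theta=X(q)+O(|x|^{-n-1}).
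\end{equation}
Let $h$ be the map obtained by integrating \eqref{true} along $\gamma|_{[0,1]}$. Integrating $X$ along the same path gives $\Phi_1$. Therefore, for $|\sigma|\le r_0$,
\begin{equation}\label{h}
h^{\pm1}-\Phi_{\pm1}=O(|x|^{-n-1}),\qquad\nabla(h^{\pm1}-\Phi_{\pm1})=O(|x|^{-n-1}).
\end{equation}
The second bound follows by Cauchy's estimates from the first, which holds for $|\sigma|\le 2r_0$.

\subsubsection{Sectorial conjugacies}
For $q=(x,\sigma)\in\mathcal D_1^+$ and $t\ge0$ we have $|x+t|\ge\sin(\epsilon/2)(|x|+t)$. So Lemma \ref{flow} applies to the whole orbit $q_j=\Phi_j(q)$, $j\ge0$. Put $a_j=|x|+j$. On sequences $v=(v_j)_{j\ge0}$ with $|v_j|\le r_0/2$ and $\|v\|:=\sup a_j^n|v_j|<\infty$, define
\[
(\mathcal Nv)_j=-\sum_{i\ge j}\big[h(q_i+v_i)-q_{i+1}-v_i\big].
\]
The fixed points of $\mathcal N$ are the sequences in this class with $h(q_j+v_j)=q_{j+1}+v_{j+1}$ for all $j$.

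By \eqref{L} and \eqref{h}, the $i$th bracket is $O(a_i^{-n-1})$ at $v_i=0$. Its Lipschitz constant is at most $2L/a_i$ when $R_1$ is large. For $R_1\ge n$ we also have $\sum_{i\ge j}a_i^{-n-1}\le\frac2na_j^{-n}$. Hence
\[
\|\mathcal N0\|\le C,\qquad\|\mathcal Nv-\mathcal Nv'\|\le\frac{4L}n\|v-v'\|\le\frac12\|v-v'\| .
\]
For large $R_1$ the ball $\|v\|\le2C$ lies in our class and is mapped into itself. So it contains a fixed point $v(q)$, which is unique in the whole class. The iterates $\mathcal N^k0$ converge uniformly, so $v(q)$ is analytic in $q$.

Put $\Omega^+(q)=q+v_0(q)$. If $\Phi_1q\in\mathcal D_1^+$, uniqueness gives $v_j(\Phi_1q)=v_{j+1}(q)$. The same construction with $h^{-1}$ and $\Phi_{-1}$ gives $\Omega^-$ on $\mathcal D_1^-$. Thus
\[
h\circ\Omega^\pm=\Omega^\pm\circ\Phi_1,\qquad\Omega^\pm-\id=O(|x|^{-n}).
\]
Here and below, such identities hold where both sides are defined.

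In the coordinates $q$, the set $\mathcal D_2^\pm$ is at a positive distance from the boundary of $\mathcal D_1^\pm$. By Cauchy's estimates and the contraction principle, each of its points has a unique nearby preimage under $\Omega^\pm$. This defines analytic maps $K^\pm$ on $\mathcal D_2^\pm$ with
\begin{equation}\label{K}
\Omega^\pm\circ K^\pm=\id,\qquad K^\pm\circ h=\Phi_1\circ K^\pm,\qquad K^\pm-\id=O(|x|^{-n}).
\end{equation}

\subsubsection{Exponential smallness of the difference}
On $\mathcal D_3^+\cap\mathcal D_3^-$, the map $\Theta=K^-\circ\Omega^+$ commutes with $\Phi_1$, and $\Theta-\id=O(|x|^{-n})$. Set
\[
\beta(x)=(1-\epsilon)|x|\ \text{ if }|\Re x|\le|x|^{1/2},\qquad\beta(x)=\epsilon|x|/2\ \text{ otherwise}.
\]

\begin{Lemma}\label{exp}
For $q=(x,\sigma)\in\mathcal D_4^+\cap\mathcal D_4^-$ we have $|\Theta(q)-q|\le e^{-2\pi\beta(x)}$.
\end{Lemma}

\begin{proof}
Assume $\Im x>0$; the other case is symmetric. Let
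\[
\Pi=\{\zeta:|\Re\zeta|<2,\ \Im\zeta>-\beta(x)\}.
\]
Let $\zeta\in\Pi$. If $\Im\zeta\ge0$, then $|x+\zeta|\ge(|x|+\Im\zeta)/\sqrt2-2$. If $\Im\zeta<0$, then $|x+\zeta|\ge\epsilon|x|-2$ and $|\zeta|\le|x|+2$. Since $\Pi$ is convex and contains $0$, \eqref{cone} holds for all $\zeta\in\Pi$ when $R_4$ is large. Moreover $3.4\,\epsilon<\arg(x+\zeta)<\pi-3.4\,\epsilon$. Lemma \ref{flow}, with $\eta$ small enough, then gives $\Phi_\zeta(q)\in\mathcal D_3^+\cap\mathcal D_3^-$.

The point $\Theta\Phi_\zeta(q)$ is within $C(|x|+|\zeta|)^{-n}$ of $\Phi_\zeta(q)$. Flow both points back along the segment from $\zeta$ to $0$. By \eqref{L} and Gronwall's inequality, their distance at $t\zeta$ is at most
\[
C(|x|+|\zeta|)^{-n}\left(\frac{|x|+|\zeta|}{|x|+t|\zeta|}\right)^{L}\le C|x|^{-n}<r_0/2 ,
\]
so \eqref{L} remains applicable throughout. Therefore
\[
\Delta(\zeta)=\Phi_{-\zeta}\Theta\Phi_\zeta(q)-q
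\]
is defined and analytic in $\Pi$, and $|\Delta(\zeta)|\le C|x|^{-L}(|x|+|\zeta|)^{L-n}\le1$.

For small $\zeta$, the relation $\Theta\Phi_1=\Phi_1\Theta$ and the local group law give $\Delta(\zeta+1)=\Delta(\zeta)$. By the identity theorem, $\Delta$ extends to a $1$-periodic function on $\Im\zeta>-\beta(x)$. It is thus an analytic function of $e^{2\pi i\zeta}$ in the punctured disk of radius $e^{2\pi\beta(x)}$. It is bounded by $1$ and tends to $0$ at the center. Schwarz's lemma gives $|\Delta(0)|\le e^{-2\pi\beta(x)}$.
\end{proof}

\subsubsection{Construction of $H^\pm$}
Take $r$ small and $R$ large. Consider $x\in S^\pm(6\epsilon,R)$ and a point of $\mathcal T_r$ with $-1<t<2$, and let $(\hat\theta,\hat\sigma)$ be its new coordinates. Integrate \eqref{true} from $\hat\theta$ to $\gamma(t)$ along a segment, and then along $\gamma$ to $\gamma(0)$. Call the endpoint $\Xi$.

The map $\Xi$ is analytic and is constant along solutions. Its coordinates are $x+O(1)$ and $\hat\sigma+O(1/x)$, so $\Xi\in\mathcal D_5^\pm$. Write $K^\pm\Xi=(x_*,\sigma_*)$. Define $H^\pm$ as the value at $x$ of the solution of \eqref{red} that equals $(0,\sigma_*)$ at $x_*$. This is unambiguous, since $x_*-x=O(1)$.

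Along a solution of \eqref{ode} the point $(x_*,\sigma_*)$ does not move, which proves (i). The shift $(t,\varphi)\mapsto(t+1,\varphi+1)$ replaces $\Xi$ by $h^{-1}\Xi$. By \eqref{K}, it replaces $K^\pm\Xi$ by $\Phi_{-1}K^\pm\Xi$, the point where the previous solution of \eqref{red} has $\theta=-1$. So the shift adds $1$ to $\theta^\pm$ and preserves $\sigma^\pm$. Hence $H^\pm-H_0$ extends periodically to all $t$.

Changing the point $(x_*,\sigma_*)$ by $v$ in the coordinates $q$ changes the value at $x$ by $O(|x||v|)$. With \eqref{true} and \eqref{K}, this yields
\begin{equation}\label{close}
H^\pm-(\hat\theta,\hat\sigma)=O(|x|^{1-n}).
\end{equation}
On $\mathcal D_5^+\cap\mathcal D_5^-$ we have $K^--K^+=(\Theta-\id)\circ K^+$. Lemma \ref{exp} therefore gives, uniformly on $\mathcal T_r$,
\begin{equation}\label{jump}
|H^+-H^-|\le
\begin{cases}
Ce^{-\epsilon|x|}&\text{on }S^+(6\epsilon,R)\cap S^-(6\epsilon,R),\\
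C|x|e^{-2\pi(1-\epsilon)|x|}&\text{on the imaginary axis.}
\end{cases}
\end{equation}

\subsubsection{Gevrey estimates}\label{sgev}
The last step is the Ramis--Sibuya argument \cite{Lod}, which we recall in order to keep track of the constants. Increase $R$ slightly, and put $u^\pm=H^\pm-H_0=O(1/x)$. Choose a ray in each component of the overlap of the two sectors. The rays cut $\{|x|>R\}$ into a right and a left part. Adding Cauchy's formulas for $u^+$ on the right part and $u^-$ on the left part gives, in the respective parts,
\[
u^\pm(x)=\frac1{2\pi i}\int\frac{\mathsf u(\xi)}{x-\xi}\,d\xi .
\]
The contour consists of the circle $|\xi|=R$, where $\mathsf u$ is bounded, and the two rays, where $\mathsf u=\pm(H^+-H^-)$. We insert
\[
\frac1{x-\xi}=\sum_{k=1}^{l-1}\frac{\xi^{k-1}}{x^k}+\frac{\xi^{l-1}}{x^{l-1}(x-\xi)} .
\]
For $x\in S^\pm(7\epsilon,2R)$, take the rays $|\arg(\pm\xi)|=\pi-6.5\,\epsilon$. Then $|x-\xi|\ge\mathrm{const}\,|x|$ on the contour. By \eqref{jump} we obtain \eqref{gev}, with $H_k$ replaced for $k\geq1$ by
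\[
H_k^*=\frac1{2\pi i}\int\mathsf u(\xi)\,\xi^{k-1}d\xi .
\]
The $H_k^*$ are periodic, and by Cauchy's theorem they do not depend on the rays. Taking the imaginary half-axes gives
\[
|H_k^*|\le CR^k+C\,k!\,(2\pi(1-\epsilon))^{-k}.
\]

It remains to identify $H_k^*$. Asymptotic expansions of analytic functions can be differentiated on smaller domains. So by (i), $H_0+\sum H_k^*z^k$ satisfies \eqref{fred}. By \eqref{close}, $H_k^*=H_k$ for $k\le n-2$, and $n-2\ge N$. Uniqueness in Theorem \ref{formal} now gives $H_k^*=H_k$ for all $k$. This proves \eqref{gev} and (iii).

Finally, by Watson's theorem \cite{Lod}, an analytic function satisfying \eqref{gev} in a sector $|\arg x|<\pi/2+b$, $b>0$, is the Borel sum of its expansion in the directions $|\arg p|<b$. This completes (ii). \qed

\subsection{Proof of Corollary \ref{const}}\label{sconst}
(i) Here $N=0$, and \eqref{red} integrates at once. In the Hamiltonian case write $\mathcal H=\mathcal H_0+z\mathcal H_1+\cdots$ and take $s=\mathcal H_0-\mathrm{const}$. Then $g_0=P_1\cdot\partial_y\mathcal H_0=-P_0\cdot\partial_y\mathcal H_1=-\nu_0\partial_\varphi\mathcal H_1$, which has mean zero.

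(ii) This is a form of the Poincar\'e--Dulac argument. Let $\mathcal O$ be the ring of analytic germs in $w=(\sigma,z)$ at $0$, and $\mathfrak m$ its maximal ideal. Along solutions of \eqref{red}, $x\,d/dx$ acts on $\mathcal O$ as $\mathcal W=W\cdot\partial_\sigma-z\partial_z$. The eigenvalues of this field are $-1,\lambda_1,\dots,\lambda_m$. So its flow satisfies $|\chi_\tau(w)|\le Ce^{-b\tau}|w|$ for $\tau\geq0$ and small $w$, with some $b>0$.

Let $\mu$ be one of these eigenvalues, and take $M\ge2$ with $Mb>|\Re\mu|$. Then $\mathcal W-\mu$ is bijective on $\mathfrak m^M$, with inverse $F\mapsto-\int_0^\infty e^{-\mu\tau}F\circ\chi_\tau\,d\tau$. Hence the generalized eigenspace $\mathcal O_\mu\subset\mathcal O$ projects isomorphically onto that of the finite dimensional space $\mathcal O/\mathfrak m^M$, and $\mathcal O=\mathcal O_\mu+(\mathcal W-\mu)\mathcal O$. In particular the spaces $\mathcal O_\mu$ span $\mathfrak m/\mathfrak m^2$, so together they contain a system of coordinates.

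For $F\in\mathcal O_\mu$, the finite sum
\begin{equation}\label{CF}
e^{-(\log x)\mathcal W}F=x^{-\mu}\sum_j\frac{(-\log x)^j}{j!}(\mathcal W-\mu)^jF
\end{equation}
is constant along solutions. The operator $e^{-(\log x)\mathcal W}$ is invertible on $\mathcal O_\mu$. So as $F$ runs through bases of these spaces, the constants \eqref{CF} determine $\sigma$.

Next write $\nu=(\mathcal W+1)A+F$, with $A\in\mathcal O$ and $F\in\mathcal O_{-1}$. Differentiation shows that
\begin{equation}\label{Cth}
\theta-xA-x\sum_j\frac{(-1)^j\log^{j+1}x}{(j+1)!}(\mathcal W+1)^jF
\end{equation}
is constant, and this constant determines $\theta$. Lastly, for any $G\in\mathcal O$, the argument for \eqref{gev} in \S\ref{sgev} applies to $G(\sigma^\pm,1/x)-G(s,0)$ and gives summability. \qed

\subsection{Proof of Theorem \ref{conv}}
We use the principle that summability forces analytic continuation of the data, familiar from the heat equation \cite{LMS}. Let $V$ be analytic near $\overline{B_{r_0}}$. We choose $r<r_0$ as follows.
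\begin{itemize}
\item If $V(0)\ne0$, fix a small $\tau_0>0$ and take $r<\min_{|\tau|=\tau_0}|\psi_\tau(0)|$.
\item If $V(0)=0$, take $r$ such that $\psi_\tau(B_r)\subset B_{r_0}$ for all complex $|\tau|\le\pi$.
\end{itemize}
Since $B_r$ is a domain of holomorphy, it carries an analytic function $G$ that extends across no boundary point. Consider, on $\CC^*\times B_r$,
\[
w'=-w+G(s)/x,\qquad s'=V(s)/x,
\]
with the loop $w=e^{2\pi it}$, $s=0$. Here $\varphi=(2\pi i)^{-1}\log w$, and the drift is $V$.

The equation $D_x\tilde w=-\tilde w+zG$ has the formal solution $\tilde w=\sum_{k\ge1}w_k(s)z^k$, where $w_1=G$ and $w_{k+1}=(k-V\cdot\partial_s)w_k$. By the binomial series, its Borel transform is
\begin{equation}\label{bor}
\mathcal B\tilde w(p,s)=(1-p)^{V\cdot\partial_s-1}G=\frac{G(\psi_{\log(1-p)}s)}{1-p}.
\end{equation}

Let $(\tilde\theta,\tilde\sigma)$ be any formal reduction. Suppose $\sigma_0,\dots,\sigma_{k-1}$ do not depend on $\varphi$. By \eqref{fred}, neither does $\partial_\varphi\sigma_k$. Having mean zero, it vanishes. So $\tilde\sigma$ does not depend on $\varphi$. The same induction applies to $\tilde\theta-(2\pi i)^{-1}\log(w-\tilde w)$, whose coefficients are periodic and whose derivative $D_x$ equals $\nu(\tilde\sigma,z)+(2\pi i)^{-1}$. It follows that
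\[
\oint_{|w|=1}(\tilde\theta-\varphi)\,dw=\frac1{2\pi i}\oint_{|w|=1}\log(1-\tilde w/w)\,dw=-\tilde w .
\]

Suppose the reduction is summable in some direction. Then, for some $\delta\in(0,r)$, $\mathcal B\tilde w$ continues analytically along a ray $p=\varrho e^{i\alpha}$ with $e^{i\alpha}\ne1$, for all $s\in B_\delta$. Put $\tau(\varrho)=\log(1-\varrho e^{i\alpha})$. We claim that, continuing the flow along this curve,
\begin{equation}\label{stay}
\psi_{\tau(\varrho)}(B_\delta)\subset B_r\quad\text{for all }\varrho\ge0 .
\end{equation}

Otherwise the orbit of some $s_1\in B_\delta$ first reaches $\partial B_r$ at $\varrho=\varrho_1$, in a point $s^*$. For $\varrho$ near $\varrho_1$, the local inverse of $\psi_{\tau(\varrho)}$ maps a fixed ball $B^*$ centered at $s^*$ into $B_\delta$. Take such a $\varrho<\varrho_1$ with $\psi_{\tau(\varrho)}(s_1)\in B^*$. The function $(1-p)\mathcal B\tilde w(p,\psi_{\tau(\varrho)}^{-1}(\cdot))$ is analytic in $B^*$. By \eqref{bor} it equals $G$ near $\psi_{\tau(\varrho)}(s_1)$, and so on the convex set $B^*\cap B_r$. This contradicts the choice of $G$, and proves \eqref{stay}.

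If $V(0)\ne0$, \eqref{stay} is impossible, because $\tau(\varrho)$ crosses the circle $|\tau|=\tau_0$. Suppose $V(0)=0$. We have $|\Im\tau(\varrho)|<\pi$, and $\Re\tau(\varrho)$ goes continuously from $0$ to $+\infty$. Applying $\psi_{-i\Im\tau(\varrho)}$ to \eqref{stay} gives $\psi_\tau(B_\delta)\subset B_{r_0}$ for all real $\tau\ge0$. By Schwarz's lemma, $|\psi_\tau(s)|\le r_0|s|/\delta$. So $V$ is stable, a contradiction. \qed

\subsection{First order equations: arbitrary loops}\label{sfirst}
For $m=0$, the classical theory of parabolic germs allows us to dispense with both the condition $\omega\ne0$ and the thinness of the tube.

Let $Y\subset\CC$ be a domain where $P_0\ne0$, and let $\alpha$ be a deck transformation of its universal cover $\mathcal R$. Put $\omega=\int_y^{\alpha y}dy/P_0$. Let $\mathcal K\subset\mathcal R$ be any relatively compact open set, and $\mathcal S=\bigcup_{j\in\ZZ}\alpha^j\mathcal K$.

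\begin{Proposition}\label{first}
One of the following holds.

(i) There is a constant of motion $-x+\sum_{k\ge0}F_k(y)x^{-k}$ with $\alpha$-invariant coefficients, which converges uniformly on $\mathcal S$ for large $|x|$.

(ii) There is an integer $\ell\ge1$, equal to $1$ exactly when $\omega\ne0$, and a formal constant of motion
\[
\tilde C=a\log x+\sum_{k\ge-\ell}F_k(y)x^{-k}.
\]
Here $F_{-\ell}$ is a nonzero constant, $F_0\circ\alpha=F_0+1$, and all other $F_k$ are $\alpha$-invariant. For small $\epsilon>0$ there are $2\ell$ sectors of opening $2\pi/\ell-\epsilon$ that cover a neighborhood of infinity. Over each of them there is an actual constant of motion, defined for all $y\in\mathcal S$. For every $l\geq1$, it differs from the part of $\tilde C$ with $k<l$ by at most $CA^l\,l!^{1/\ell}|x|^{-l}$.
\end{Proposition}

\begin{proof}
Fix $y_0\in\mathcal R$. Let $\Xi(x,y)$ be the value at $y_0$ of the solution of $dx/dy=1/Q$ that equals $x$ at $y$. For $y$ in any given relatively compact simply connected domain containing $y_0$, $\Xi$ is defined for large $|x|$ and is constant along solutions. Moreover $\Xi-x$ is analytic in $(y,1/x)$ up to $1/x=0$. Put $h(x)=\Xi(x,\alpha y_0)=x-\omega+O(1/x)$. Since the equation is $\alpha$-invariant,
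\begin{equation}\label{equiv}
\Xi(x,\alpha y)=h(\Xi(x,y)).
\end{equation}
If $h=\id$, then $-\Xi$ gives (i).

Otherwise $h(x)=x+bx^{1-\ell}+O(x^{-\ell})$ with $b\ne0$. We use the following facts from \cite{Ec,Vor}; see also \cite[\S21]{IY}. The equation $\Psi\circ h=\Psi+1$ has a formal solution
\[
\tilde\Psi=x^\ell/(\ell b)+\sum_{k>-\ell}c_kx^{-k}+a\log x.
\]
On each of the $2\ell$ sectors of opening $2\pi/\ell-\epsilon/2$ bisected by the rays $x^\ell/b\in\RR$, it has an analytic solution $\Psi_j\sim\tilde\Psi$ for large $|x|$. With matching branches of the logarithm, consecutive solutions differ by $O(e^{-c|x|^\ell})$, for some $c>0$.

Put $\tilde C=\tilde\Psi\circ\Xi$ and $C_j=\Psi_j\circ\Xi$, on slightly smaller sectors. By \eqref{equiv}, both increase by $1$ under $\alpha$. This gives the properties of the $F_k$. It also extends $C_j$ from $\mathcal K$ to $\mathcal S$, consistently for large $|x|$, because $\mathcal K$ meets only finitely many of its translates.

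After subtracting the logarithm and the terms with $k\le0$, the $C_j$ are bounded and $\alpha$-invariant. Consecutive ones differ by $O(e^{-c'|x|^\ell})$. The Cauchy integral argument of \S\ref{sgev}, with $2\ell$ rays, gives the remainder estimate.
\end{proof}

\section{Examples: the Abel and first Painlev\'e equations}

\subsection{The rate of divergence for the Abel equation}
The example of \cite{CHF} is $u'=u^3-t$, whose normal form is
\begin{equation}\label{abeq}
y'=-3y^3+\frac19-\frac y{5x}.
\end{equation}
Let $\mathcal C$ be a small positively oriented circle around $1/3$, so that $\omega=-2\pi i$.

\begin{Proposition}\label{abel}
For \eqref{abeq}, the coefficients in \eqref{chf} satisfy
\[
\lim_{k\to\infty}\Big(\max_{\mathcal C}|F_k|/k!\Big)^{1/k}=1=\frac{|\omega|}{2\pi}.
\]
Thus the series diverges, and the constant in Theorem \ref{sum} (iii) is optimal.
\end{Proposition}

\begin{proof}
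The upper bound is Theorem \ref{sum} (iii). For the lower bound, write the power series solution of \eqref{abeq} at $1/3$ as $\tilde y=(1-B)/3$, with $B=\sum_{k\ge1}\beta_kz^k$. The equation becomes
\[
B=1-(1-v)^{1/3},\qquad v=\tfrac35z+3\sum_{k\ge1}(k-\tfrac15)\beta_kz^{k+1}.
\]
The series $1-(1-v)^{1/3}=v/3+\cdots$ has positive coefficients. Hence $\beta_1=1/5$ and $\beta_{k+1}\ge(k-\frac15)\beta_k$, so that $\beta_k\ge\Gamma(k-\frac15)/(5\Gamma(\frac45))$.

The coefficients $u_k$ of $\tilde u=\tilde\theta-(2\pi i)^{-1}\log(y-\tilde y)$ are single valued near $\mathcal C$. The series
\[
D_x\tilde u=\nu-\frac1{2\pi i}\,\frac{Q(y,z)-Q(\tilde y,z)}{y-\tilde y}
\]
has coefficients polynomial in $y$. If $u_0,\dots,u_{k-1}$ are analytic inside $\mathcal C$, then so is $P_0u_k'$. Thus $u_k'$ has at most a simple pole at $1/3$, and its residue vanishes because $u_k$ is single valued. By induction all $u_k$ are analytic inside $\mathcal C$. Consequently
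\[
\oint_{\mathcal C}(\tilde\theta-\varphi)\,dy=\frac1{2\pi i}\oint_{\mathcal C}\log\Big(1+\frac B{3y-1}\Big)dy=\frac B3 .
\]
So $\oint_{\mathcal C}F_k\,dy=\omega\beta_k/3$, which gives the lower bound.
\end{proof}

\subsection{P$_1$ and its perturbations in the elliptic regime}
Consider
\begin{equation}\label{peq}
u''+\frac{u'}x=u+\frac{u^2}2+\frac{G(u,1/x)}{x^2},
\end{equation}
where $G$ is any function analytic near $\CC\times\{0\}$. For $G=\frac{392}{625}z^2$ this is the normal form of P$_1$ used in \cite{CHF,CCH}.

Put $v=u'$, fix $e_0\notin\{0,-4/3\}$, and let $s=v^2-u^2-u^3/3-e_0$. Let $\mathcal C$ be a loop on the curve $s=0$ that is homologically nontrivial on the corresponding torus. Its deformations to nearby levels define
\[
J(s)=\oint v\,du,\qquad T(s)=\oint\frac{du}v=2J'(s)\ne0 .
\]

\begin{Proposition}\label{p1}
If $J(0)=0$, then Theorem \ref{sum} applies to \eqref{peq}. There is a complete set of constants of motion
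\[
C_1^\pm=\theta^\pm-xA(\sigma^\pm,1/x)-(a_0+a_1C_2^\pm)\log x,\qquad C_2^\pm=xI(\sigma^\pm,1/x),
\]
with $A,I$ analytic at the origin and $a_0,a_1\in\CC$. The constant $C_2^\pm$ is the Borel sum of a series $xJ(s)+\sum_{k\ge0}I_kx^{-k}$ with periodic coefficients. Loops with $J(0)=0$ exist for infinitely many $e_0$.
\end{Proposition}

\begin{proof}
Since $s'=-2v^2/x+2vG/x^2$, the drift is $V=-2J/T=-J/J'$. So $V(0)=0$, $V'(0)=-1$, and \S\ref{sconst} applies.

The space $\mathcal O_{-1}$ has dimension two and contains $z$. Complete $z$ to a basis $z,I$. Then $(\mathcal W+1)I=bz$ for some constant $b$. At $z=0$ this reads $V\partial_\sigma I=-I$, so we can normalize $I(\sigma,0)=J(\sigma)$. By \eqref{CF}, $xI-b\log x$ is a constant of motion. If $b=0$, then \eqref{CF} and \eqref{Cth} take the stated form.

To see that $b=0$, deform $\mathcal C$ slightly so that it avoids $v=0$, and use $u$ as the independent variable:
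\[
ds/du=-2v/x+2G/x^2,\qquad dx/du=1/v .
\]
Start with $s=0$ and $x=x_0$ large, with $x_0/\omega>0$. Let $v_0(u)$ be the value of $v$ on $s=0$, and put $j(u)=\int v_0\,du$ and $l(u)=\int du/v_0$, both taken from the starting point. Then $v=v_0-j/(v_0x_0)+O(x_0^{-2})$ and $x=x_0+l+O(x_0^{-1})$. Hence
\[
\frac{ds}{du}=-\frac{2v_0}{x_0}+\frac2{x_0^2}\Big(\frac{d(jl)}{du}+G(u,0)\Big)+O(x_0^{-3}).
\]
Since $J(0)=0$ and $G(\cdot,0)$ is entire, after one turn $s=O(x_0^{-3})$, while $x$ has increased by $\omega+O(1/x_0)$. The expansion of $xI(\sigma^+,1/x)$ has periodic coefficients, so this function has changed by $O(x_0^{-2})$. But $b\log x$ has changed by $b\omega/x_0+O(x_0^{-2})$. Therefore $b=0$.

For the last assertion, the substitution $u=12\xi-1$, $v=12\eta$ turns $s=0$ into $\eta^2=4\xi^3-g_2\xi-g_3$, with $g_2=1/12$ and $g_3=-(e_0+2/3)/144$. Up to scaling, every elliptic curve with $g_2\ne0$ occurs. For the lattice $\ZZ+\tau\ZZ$ and the cycle of period $1$, the classical formulas in terms of Eisenstein series are
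\[
g_2=\tfrac{4\pi^4}3E_4,\qquad g_3=\tfrac{8\pi^6}{27}E_6,\qquad\oint\xi\,d\xi/\eta=-\tfrac{\pi^2}3E_2 .
\]
Together with $\oint d(\xi\eta)=0$ they give
\[
\oint\eta\,d\xi=-\frac25g_2\oint\frac{\xi\,d\xi}\eta-\frac35g_3=\frac{8\pi^6}{45}(E_2E_4-E_6).
\]
By Ramanujan's identity this is a nonzero multiple of $E_4'(\tau)$. By a theorem of Saber and Sebbar \cite{SS}, $E_4'$ has infinitely many zeros that are inequivalent under $SL_2(\ZZ)$; see also \cite{CL}. The zeros of $E_4$ are simple, so $g_2\ne0$ at these points. They give pairwise nonisomorphic curves, and hence distinct values of $e_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arnold} V. I. Arnold, {\em Geometrical Methods in the Theory of Ordinary Differential Equations}, Springer, 1988.
\bibitem{Bit} A. Bittmann, Doubly-resonant saddle-nodes in $(\CC^3,0)$ and the fixed singularity at infinity in Painlev\'e equations: analytic classification, Ann. Inst. Fourier 68 (2018); see also arXiv:1605.05052.
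\bibitem{CS} M. Chatal and L. Stolovitch, Sectorial normalization of one resonant biholomorphisms near a fixed point, arXiv:2609.24695.
\bibitem{CL} Z. Chen and C.-S. Lin, Critical points of the Eisenstein series $E_4$ and application to the spectrum of the Lam\'e operator, J. Spectr. Theory 14 (2024), 959--990.
\bibitem{Duke} O. Costin, On Borel summation and Stokes phenomena for rank-1 nonlinear systems of ordinary differential equations, Duke Math. J. 93 (1998).
\bibitem{CCH} O. Costin, R. D. Costin and M. Huang, A direct method to find Stokes multipliers in closed form for P$_1$ and more general integrable systems, arXiv:1205.0775.
\bibitem{CDK} O. Costin, L. Dupaigne and M. D. Kruskal, Borel summation of adiabatic invariants, arXiv:math/0608315.
\bibitem{CHF} O. Costin, M. Huang and F. Fauvet, Global behavior of solutions of nonlinear ODEs: first order equations, arXiv:1004.0475.
\bibitem{DK} P. De Maesschalck and K. U. Kristiansen, On $k$-summable normal forms of vector fields with one zero eigenvalue, arXiv:2410.20854.
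\bibitem{Ec} J. \'Ecalle, {\em Les fonctions r\'esurgentes}, Tome II, Publ. Math. d'Orsay, 1981.
\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, {\em Lectures on Analytic Differential Equations}, Amer. Math. Soc., 2008.
\bibitem{Lod} M. Loday-Richaud, {\em Divergent Series, Summability and Resurgence II}, Lecture Notes in Math. 2154, Springer, 2016.
\bibitem{LR} L. L\'opez-Hernanz and R. Rosas, A flower theorem in dimension two, arXiv:2210.06389.
\bibitem{LMS} D. A. Lutz, M. Miyake and R. Sch\"afke, On the Borel summability of divergent solutions of the heat equation, Nagoya Math. J. 154 (1999).
\bibitem{MR} J. Martinet and J.-P. Ramis, Probl\`emes de modules pour des \'equations diff\'erentielles non lin\'eaires du premier ordre, Publ. Math. IH\'ES 55 (1982).
\bibitem{Mor} K. Morvan, A flower theorem in $\CC^n$, arXiv:2601.10235.
\bibitem{Nei} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984).
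\bibitem{RS} J.-P. Ramis and R. Sch\"afke, Gevrey separation of fast and slow variables, Nonlinearity 9 (1996).
\bibitem{SS} H. Saber and A. Sebbar, On the critical points of modular forms, J. Number Theory 132 (2012).
\bibitem{Sto} L. Stolovitch, Classification analytique de champs de vecteurs 1-r\'esonnants de $(\CC^n,0)$, Asymptotic Anal. 12 (1996).
\bibitem{Vor} S. M. Voronin, Analytic classification of germs of conformal mappings $(\CC,0)\to(\CC,0)$ with identity linear part, Funct. Anal. Appl. 15 (1981).
\end{thebibliography}
\end{document}
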